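\documentclass[twocolumn,aps,pra,amsmath,amssymb,floatfix]{revtex4-1}

\usepackage{bm}

\def\Xstate{$X^1\Sigma^+$}
\def\astate{$a^3\Sigma^+$}

\begin{document}

\title{Revised scattering lengths of ultracold Na and Rb atoms from a Feshbach resonance of the least bound level}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We reanalyze the interspecies Feshbach resonances of $^{23}$Na and $^{87}$Rb with an analytic theory of their response to changes of the interaction potentials. The most recent coupled-channel model misses the resonance observed at 410.90(1) G by 1.1 G. We assign this resonance to the least bound vibrational level and show that the singlet and triplet phases alone cannot account for the discrepancy. It is removed by increasing the dispersion coefficient $C_6$ by 0.43(5)\%. With this value fixed, the rms deviation of an independent, earlier set of resonances falls from 0.25 G to 0.07 G, so the distance-dependent hyperfine interaction introduced to describe them is not needed. The singlet and triplet scattering lengths become 106.24(10) $a_0$ and 68.74(3) $a_0$, both far outside the quoted uncertainties of the present values.

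\end{abstract}

\maketitle

Feshbach resonances (FRs) \cite{Chin10} have made the $^{23}$Na--$^{87}$Rb mixture a source of weakly bound molecules \cite{Wang15,Jia26}, ground-state polar molecules \cite{Guo16} and heteronuclear quantum droplets \cite{Guo21}. These applications rest on coupled-channel models of the \Xstate~and \astate~states. Wang \textit{et al.} \cite{Wang13} observed the first FRs and fitted them together with the molecular spectra of Ref.~\cite{Pashov05}. They obtained the singlet and triplet scattering lengths $a_S=106.74\,a_0$ and $a_T=68.62\,a_0$. Guo \textit{et al.} \cite{Guo22} then measured binding energies and readjusted the inner walls of the two potentials. Their model places two reference FRs at 347.648(33) G and 478.714(28) G and gives $a_S=106.487(3)\,a_0$ and $a_T=68.859(6)\,a_0$. It is the model in use today \cite{Jia26}.

However, each analysis left a problem. With atomic hyperfine constants, Ref.~\cite{Wang13} missed two $p$-wave lines near 285 G by more than 0.8 G. This was repaired by making the hyperfine interaction depend on the internuclear distance $R$, with a function that its authors found too large at short range. Ref.~\cite{Guo22} dropped this function, and calculated 409.810 G for a new FR observed at 410.90(1) G. To our knowledge this deviation has not been explained. Ref.~\cite{Guo22} also points out that its uncertainties leave out the model dependence.

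In this work we show that one correction solves both problems, and we derive the scattering lengths that follow from it. We take the published coupled-channel positions as the starting point and calculate analytically how they move when the potentials change. The shifts are at most about 1 G, so a theory good to 10\% suffices. We use quantum-defect theory with a frame transformation \cite{Fano70,Burke98,Gao05}, which is established for predicting FRs at the percent level \cite{Hanna09,Cui18}. The closest earlier analysis is the coupled-channel study of NaCs by Brookes and Hutson \cite{Brookes22}, who related near-threshold levels to features of the potentials and found that $C_6$ had to be increased. No new measurement or numerical solution of the coupled equations enters our work. All numbers follow by direct arithmetic from the formulas below.

We first specify the channels. Both atoms have nuclear spin 3/2. Up to a constant, the states $|f,m\rangle$ with $f=2$ and $f=1$ have energies $\pm Wr_m/2+\gamma mB$, where $r_m=(1+mx+x^2)^{1/2}$, $r_{\pm2}=1\pm x$ and $x=B/B_{\rm hf}$. For Na (Rb), $W=1771.626$ (6834.683) MHz, $B_{\rm hf}=631.914$ (2437.56) G and $\gamma=-1.126$ ($-1.393$) kHz/G \cite{Arimondo77}. Energies are given as frequencies throughout. Each state has the form $u\,|{\uparrow},m-\frac12\rangle+d\,|{\downarrow},m+\frac12\rangle$, with $(u,d)=(c,s)$ for $f=2$ and $(-s,c)$ for $f=1$. Here $c,s\ge0$ and $c^2-s^2=(x+m/2)/r_m$.

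A channel $i=(f,m;f',m')$ is a product of a Na state and a Rb state, and $E_i$ is the height of its threshold above the entrance channel. At fixed $m_f=m+m'$ we label the singlet states by the nuclear spin projection $j$ of Na. Their overlaps with the channels are
\begin{equation}
\label{overlap}
\sqrt2\,\langle i|j\rangle=u_{\rm Na}d_{\rm Rb}\,\delta_{j,m-1/2}-d_{\rm Na}u_{\rm Rb}\,\delta_{j,m+1/2}.
\end{equation}
The weak spin-spin interaction is neglected in calculating the shifts, so each $p$-wave multiplet moves as a whole.

Outside the exchange region the channels are uncoupled. We use the length $\beta=(2\mu C_6/\hbar^2)^{1/4}$ and the energy $E_\beta=\hbar^2/2\mu\beta^2$, where $\mu$ is the reduced mass. The value $C_6=2686$ a.u. of Ref.~\cite{Wang15} gives $\beta=115.5\,a_0$ and $E_\beta=7.44$ MHz. With $r=R/\beta$, $L=l(l+1)$ and $y=(E_i/E_\beta)^{1/3}$, the radial equation reads $\psi''+(r^{-6}-Lr^{-2}-y^3)\psi=0$. The solution that is bounded at infinity defines a phase $\nu_i$ through its form at small $r$,
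\begin{equation}
\label{phase}
\psi\propto r^{3/2}\cos(\zeta-\nu_i),\qquad \zeta=\frac{1}{2r^2}-\frac{3\pi}{8}.
\end{equation}
At $E_i=0$ this solution is $r^{1/2}J_{(2l+1)/4}(1/2r^2)$, and $\nu_i=l\pi/4$. Away from threshold we use the WKB series
\begin{align}
\label{nu}
\nu={}&0.64678\,y-\frac{\pi}{8}+0.35055\,\frac{L+7/12}{y}\nonumber\\
&-\frac{L^2+5L/2+189/80}{24\,y^3},
\end{align}
whose $s$-wave case is known from the theory of quantization functions \cite{Raab08}.

To obtain eq.~\eqref{nu}, put $r=y^{-1/2}e^{z}$, $Q=e^{-4z}-e^{2z}$, $\psi=r^{1/2}Q^{-1/4}\chi$ and $d\xi=Q^{1/2}dz$. Then $\chi_{\xi\xi}+(y^2-U)\chi=0$, with $QU=L+21q/2-45q^2/4$ and $q=(1-e^{6z})^{-1}$. The WKB phase is $\int(y-U/2y-U^2/8y^3)\,d\xi-\pi/4$, where the finite part is taken at the turning point $z=0$. In the variable $e^{6z}$ all integrals are Euler beta functions. The two decimal coefficients in eq.~\eqref{nu} are ${\rm B}(\frac23,\frac12)/4$ and ${\rm B}(\frac13,\frac12)/12$.

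The frame transformation assumes that the singlet and triplet waves leave the exchange region in the form \eqref{phase}, with energy-independent phases $\theta_S$ and $\theta_T$. These are related to the scattering lengths by \cite{Gribakin93}
\begin{equation}
\label{length}
a=\bar a\,(1+\cot\theta),\qquad \bar a=0.47799\,\beta=55.21\,a_0 .
\end{equation}
The values of Ref.~\cite{Guo22} give $\theta_S=0.8224$, $\theta_T=1.3285$ and $\phi\equiv\theta_T-\theta_S=0.5061$. An FR occurs when the inner and outer solutions agree for all $\zeta$, that is, when
\begin{equation}
\label{match}
\sum_iA_i\,e^{{\rm i}\nu_i}|i\rangle=e^{{\rm i}\theta_S}|C_S\rangle+e^{{\rm i}\theta_T}|C_T\rangle .
\end{equation}
Here the $A_i$ are real, and $|C_S\rangle$ and $|C_T\rangle$ are real vectors in the singlet and triplet spaces. We multiply eq.~\eqref{match} by $e^{-{\rm i}\theta_T}$. Its imaginary part and the singlet projection of its real part then give
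\begin{gather}
A_i=\frac{\sin\phi}{\sin(\theta_T-\nu_i)}\,\langle i|C_S\rangle,\label{amp}\\
\sum_i\langle j|i\rangle\,t_i\,\langle i|C_S\rangle=\cot\phi\,\langle j|C_S\rangle,\label{eigen}
\end{gather}
with $t_i=\cot(\theta_T-\nu_i)$. By eq.~\eqref{overlap} the matrix in eq.~\eqref{eigen} is tridiagonal. Its dimension is only 2, 3 and 4 for $|m_f|=2$, 1 and 0. We normalize the channel weights $w_i=A_i^2$ to $\sum_iw_i=1$. The singlet and triplet weights are then $P=\langle C_S|C_S\rangle$ and $1-P$. All these weights refer to short range.

The response follows by varying eq.~\eqref{match} and taking the scalar product with the unperturbed vector. The variations of the real amplitudes contribute only to the real part. The imaginary part is
\begin{equation}
\label{identity}
\sum_iw_i\,\delta\nu_i=P\,\delta\theta_S+(1-P)\,\delta\theta_T .
\end{equation}
We allow three changes of the potentials. Two are the phase changes $\delta\theta_S$ and $\delta\theta_T$, which the inner walls control. The third is a stretching of the long-range potential, $V(R)\to\lambda^{-2}V(R/\lambda)$ with $\lambda=1+\eta/4$, so that $\eta=\delta C_6/C_6$. For any shape of the tail this replaces $\nu(E)$ by $\nu(\lambda^2E)$. Writing $\nu_i'=d\nu_i/dE_i$, we find from eq.~\eqref{identity} that an FR moves by $\delta B$, where
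\begin{gather}
D\,\delta B=P\,\delta\theta_S+(1-P)\,\delta\theta_T-G\,\eta/2,\label{response}\\
D=\sum_iw_i\nu_i'\frac{dE_i}{dB},\qquad G=\sum_iw_i\nu_i'E_i .\label{DG}
\end{gather}
The entrance channel does not contribute to these two sums.

\begin{table*}
\caption{\label{table1}
Response coefficients for nine $^{23}$Na + $^{87}$Rb FRs that are free of spin-exchange loss, evaluated at the field $B$. The columns $E_i$, $w_i$ and $\sigma$ refer to the main closed channel. The coefficients $P$, $G$ and $D$ enter eq.~\eqref{response}, and $\bar E=\sum_iw_iE_i$. The pole strengths $|a_{bg}\Delta|$ are compared with the coupled-channel (cc) values of Ref.~\cite{Guo22}, or of Ref.~\cite{Wang13} for 900 G. The last two columns give the shifts from the model of Ref.~\cite{Guo22} for the two forms of the correction discussed in the text. Shifts in brackets are inputs.}
\begin{center}
\footnotesize
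\begin{tabular}{c|c|c|c|c|c|c|c|c|c|c|c|c|c}
\hline\hline
Entrance & $l$ & $B$ & Main & $E_i$ & $w_i$ & $\sigma$ & $P$ & $G$ & $D$ & $\bar E$ & $|a_{bg}\Delta|$ ($a_0$G) & $\delta B_\eta$ & $\delta B_\tau$\\
Na + Rb & & (G) & channel & (MHz) & & (mrad) & & & (mrad/G) & (MHz) & here / cc & (G) & (G)\\
\hline
$|1,1\rangle+|1,1\rangle$ & 1 & 284.0 & $(2,2;1,0)$ & 2615 & 0.86 & 0 & 0.500 & 1.487 & 1.576 & 3039 & & $0.15$ & $0.14$\\
 & 1 & 285.0 & $(2,2;1,-1)$ & 2823 & 0.82 & 10 & 0.245 & 1.516 & 1.933 & 2954 & & $0.06$ & $0.02$\\
 & 0 & 347.65 & $(2,2;1,0)$ & 2812 & 0.90 & $-2$ & 0.441 & 1.589 & 1.618 & 3227 & 284 / 325 & [0] & [0]\\
 & 0 & 478.71 & $(2,1;1,1)$ & 2705 & 0.88 & $-4$ & 0.565 & 1.603 & 1.251 & 3368 & 212 / 250 & [0] & [0]\\
\hline
$|1,0\rangle+|1,1\rangle$ & 0 & 484.57 & $(2,1;1,0)$ & 2794 & 0.84 & $-3$ & 0.470 & 1.536 & 1.383 & 3121 & 305 / 346 & $0.09$ & $0.09$\\
 & 0 & 717.17 & $(2,0;1,1)$ & 2680 & 0.86 & $-3$ & 0.625 & 1.620 & 1.135 & 3573 & 358 / 408 & $-0.02$ & $-0.10$\\
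\hline
$|1,0\rangle+|1,0\rangle$ & 0 & 409.81 & $(1,1;1,-1)$ & 77.6 & 0.89 & $-21$ & 0.482 & 0.628 & 1.997 & 861 & 12.5 / 14.5 & [1.04] & [1.04]\\
\hline
$|1,-1\rangle+|1,-1\rangle$ & 0 & 900.0 & $(2,-2;1,0)$ & 96.1 & 0.90 & $-10$ & 0.304 & 0.613 & $-4.78$ & 562 & 21.0 / 25.3 & $-0.43$ & $-0.45$\\
 & 1 & 954.5 & $(2,-2;1,0)$ & 39.0 & 0.77 & $-26$ & 0.404 & 0.587 & $-5.65$ & 889 & & $-0.38$ & $-0.35$\\
\hline\hline
\end{tabular}
\end{center}
\end{table*}

\begin{table*}
\caption{\label{table2}
Solutions of eqs.~\eqref{amp} and \eqref{eigen} for the three FRs that determine the correction. An asterisk marks the value of $t_i$ fixed by eq.~\eqref{eigen}. The last line gives the unnormalized components $\langle j|C_S\rangle$ in order of decreasing $j$, starting from $j=3/2$. The five channels omitted at 409.81 G have a total weight below $10^{-4}$. One of them has $E_i=4.8$ MHz, and for it we use the threshold law $\nu=0.478\,y^{3/2}$.}
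\begin{center}
\begin{tabular}{c|ccc|ccc||c|ccc}
\hline\hline
 & \multicolumn{3}{c|}{347.65 G} & \multicolumn{3}{c||}{478.71 G} & & \multicolumn{3}{c}{409.81 G}\\
Channel & $E_i$ (MHz) & $t_i$ & $w_i$ & $E_i$ (MHz) & $t_i$ & $w_i$ & Channel & $E_i$ (MHz) & $t_i$ & $w_i$\\
\hline
$(1,1;1,1)$ & 0 & 0.247 & 0.0083 & 0 & 0.247 & 0.0048 & $(1,0;1,0)$ & 0 & 0.247 & 0.00045\\
$(2,1;1,1)$ & 2412 & 2.267 & 0.0181 & 2705 & 4.103$^*$ & 0.8818 & $(1,1;1,-1)$ & 77.63 & 4.855$^*$ & 0.8906\\
$(2,2;1,0)$ & 2812 & 5.445$^*$ & 0.8963 & 3225 & $-29.7$ & 0.0087 & $(2,0;1,0)$ & 2112 & 1.441 & 0.0005\\
$(1,1;2,1)$ & 7371 & 0.009 & 0.0376 & 7595 & 0.074 & 0.0013 & $(2,1;1,-1)$ & 2626 & 3.372 & 0.0211\\
$(1,0;2,2)$ & 7785 & 0.128 & 0.0004 & 8127 & 0.226 & 0.0559 & $(1,1;2,-1)$ & 6416 & $-0.288$ & 0.0147\\
$(2,2;2,0)$ & 9716 & 0.729 & 0.0337 & 10190 & 0.918 & 0.0000 & $(1,0;2,0)$ & 6931 & $-0.122$ & 0.0007\\
$(2,1;2,1)$ & 9782 & 0.753 & 0.0053 & 10300 & 0.966 & 0.0214 & $(2,2;2,-2)$ & 8824 & 0.431 & 0.0655\\
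$(2,0;2,2)$ & 9807 & 0.763 & 0.0002 & 10350 & 0.989 & 0.0260 & $(2,1;2,-1)$ & 8965 & 0.475 & 0.0063\\
 & & & & & & & $(2,0;2,0)$ & 9042 & 0.499 & 0.0002\\
\hline
$\langle j|C_S\rangle$ & \multicolumn{3}{c|}{$(1,\ 0.105)$} & \multicolumn{3}{c||}{$(0.016,\ 1)$} & & \multicolumn{3}{c}{$(1,\ -0.160,\ -0.008,\ 0.000)$}\\
\hline\hline
\end{tabular}
\end{center}
\end{table*}

Table \ref{table1} lists the coefficients, and Table \ref{table2} gives the intermediate numbers for the three FRs on which our result depends. Because eq.~\eqref{nu} ignores the higher dispersion terms and the shape of the wells, we calibrate the phases in two steps. We first lower every $\nu_i$ with $E_i>1$ GHz by 0.025 rad. We then lower the phase of the main closed channel by the amount $\sigma$ that makes eq.~\eqref{eigen} hold at the known resonance field. This second adjustment stays below 0.03 rad for all nine FRs.

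The accuracy of the weights can be tested on quantities that were not used as input. For $s$-wave scattering at zero energy, the phase $\nu_0$ of the entrance channel is free and gives the scattering length through eq.~\eqref{length}. Near an FR, eq.~\eqref{identity} yields $w_0\nu_0=-D(B-B_{res})$. The pole strength, the product of background scattering length and width, is therefore $|a_{bg}\Delta|=\bar aw_0/|D|$. All six values in Table \ref{table1} are 12--17\% below the coupled-channel ones, over a range of a factor 28. For $p$ waves, the norm of the zero-energy solution gives $\nu_0'=1/(5E_\beta)$, and the molecular level crosses threshold with the slope $D/\sum_iw_i\nu_i'$. At 284 G we obtain 0.99 MHz/G. The values measured for the two resolved components are 0.980(5) and 0.914(10) MHz/G \cite{Jia26}.

We accordingly allow an error of 20\% on the weights of all minor channels. These weights add up to only about 0.11 in Table \ref{table2}. The resulting errors are about 0.02 in $P$ and 3\% in $D$. The error in $G$ is 0.015 for the two reference FRs and 0.04 for the FR at 410 G.

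The origin of the discrepancy can now be read from Table \ref{table1}. Both reference FRs belong to the second vibrational level below threshold, $v=-2$, which is bound by about 2.8 GHz. Scattering lengths derived from them involve an extrapolation over more than 4 rad of phase, and this extrapolation depends on $C_6$. The FR at 410 G belongs instead to the level $v=-1$ of Na $|1,1\rangle$ + Rb $|1,-1\rangle$, which is bound by only 78 MHz. Its threshold moves by just 0.378 MHz/G, so the deviation of 1.1 G amounts to 0.4 MHz. Its singlet weight lies between those of the reference FRs. Eliminating $\delta\theta_S$ and $\delta\theta_T$ from eq.~\eqref{response} for these three FRs gives
\begin{equation}
\label{relation}
\delta B_{410}=0.54\,\delta B_{347}+0.21\,\delta B_{478}+(242\ {\rm G})\,\eta .
\end{equation}
Within the uncertainties of the reference FRs, the first two terms contribute at most 0.024 G. Thus no choice of the two phases, which are the quantities fitted in Ref.~\cite{Guo22}, can reproduce all three FRs. Since the margin is a factor 40, this conclusion is insensitive to the errors of our coefficients.

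The observed deviation is 1.09 G. The loss maximum was recorded at about 1 $\mu$K, where thermal motion can displace it upward by as much as $2k_BT/(0.38\ {\rm MHz/G})=0.11$ G (see the discussion in Ref.~\cite{Jia26}). We subtract half of this and use $\delta B_{410}=1.04(10)$ G, assuming that the trapping light does not shift the line. With the reference FRs held fixed, eqs.~\eqref{response} and \eqref{relation} give
\begin{gather}
\eta=0.43(5)\%,\label{eta}\\
\delta\theta_S=0.826\,\eta=3.55\ {\rm mrad},\nonumber\\
\delta\theta_T=0.770\,\eta=3.31\ {\rm mrad}.\nonumber
\end{gather}
This raises $C_6$ from 2686 to about 2698 a.u., compared with the theoretical value 2683(7) a.u. \cite{Derevianko01}. The increase found for NaCs was 0.9\% \cite{Brookes22}.

\begin{table}
\caption{\label{table3}
Observed minus calculated positions (G) of the FRs of Ref.~\cite{Wang13}, averaged over each $p$-wave doublet. Fits I and II are the published fits with constant and $R$-dependent hyperfine interaction. The two middle columns follow from fit I by eq.~\eqref{response}, with $\eta$ fixed. The least-squares values of $(\delta\theta_S,\delta\theta_T)$ are $(2.12,-2.35)$ mrad and $(6.07,0.32)$ mrad.}
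\begin{center}
\begin{tabular}{c|r|r|r|r}
\hline\hline
$B_{exp}$ (G) & Fit I & $\eta=0$ & $\eta=0.43\%$ & Fit II\\
\hline
284.1, 284.2 & $-0.05$ & $0.02$ & $-0.05$ & $-0.04$\\
284.9, 285.1 & $-0.85$ & $-0.20$ & $-0.06$ & $0.09$\\
347.8 & $-0.24$ & $-0.01$ & $0.11$ & $0.01$\\
478.8 & $0.07$ & $-0.07$ & $-0.03$ & $-0.04$\\
899.8 & $-0.17$ & $-0.38$ & $-0.02$ & $0.02$\\
954.2, 954.5 & $-0.33$ & $-0.42$ & $-0.08$ & $-0.04$\\
\hline
rms & 0.39 & 0.25 & 0.07 & 0.05\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

So far one parameter has been fitted to one deviation. An independent test is provided by Ref.~\cite{Wang13}, which lists the residuals of its fit I with atomic hyperfine constants. These data do not contain the FR at 410 G, but the FRs at 900 G and 954 G also belong to $v=-1$. Ref.~\cite{Guo22} kept the dispersion coefficients of Ref.~\cite{Wang13}, and we assume that they apply to fit I as well.

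Table \ref{table3} shows the result of refitting the two phases with eq.~\eqref{response}. For $\eta=0$ the lines near 285 G improve only at the expense of the $v=-1$ lines, and an rms deviation of 0.25 G remains. With $\eta$ taken from eq.~\eqref{eta}, and no further free parameter, it drops to 0.07 G. The largest residual, 0.11 G at 347.8 G, has the sign and nearly the size of the later revision of this FR to 347.648 G. If $\eta$ is left free, the data of Ref.~\cite{Wang13} alone give $\eta=0.47\%$, in agreement with eq.~\eqref{eta}. The standard error of this value is 0.07\% from the scatter of the fit, or 0.24\% if the full experimental uncertainty of 0.3 G is assigned independently to each entry.

The lines near 285 G therefore give no evidence for an $R$-dependent hyperfine interaction. Fit II of Ref.~\cite{Wang13} reaches a similar quality with two additional fitted parameters, and it did predict the new FR at 411 G to its stated accuracy of 1 G. An order-of-magnitude estimate nevertheless speaks against that mechanism. The main channels in eq.~\eqref{relation} all have $f_{\rm Rb}=1$, while $f_{\rm Na}$ is 2 for the reference FRs and 1 at 410 G. A relative change $\epsilon$ of the Na splitting during the passage through the well, which takes about 1 ps, shifts their relative phase by roughly $2\pi W\epsilon\times1\ {\rm ps}=0.011\,\epsilon$. The required phase $D\,\delta B_{410}=2.1$ mrad would need $\epsilon\approx20\%$. The changes found in Na$_2$ and Rb$_2$ are below 10\% \cite{Knoop11,Strauss10}.

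The other $v=-2$ FRs move little. The highest line of the 285 G group goes from 284.993 G \cite{Guo22} to 285.05(9) G. This is the direction indicated by Ref.~\cite{Jia26}, where the level was still bound at 285.039 G. The zero crossing above the 347.648 G FR is described by $\nu_0=-\pi/4$, for which we find $P=0.416$ and $G=1.586$. It moves by less than 0.01 G, so both the pole and the zero of the calibration used for droplets \cite{Guo21} are preserved.

The correction does not account for the loss maxima of two broad FRs, observed at 484.45(5) G and 716.97(6) G \cite{Guo22}. Their residuals change from $-0.12$ G and $-0.20$ G to $-0.21$ G and $-0.18$ G. These are 5\% and 3\% of the resonance widths, both toward the molecular side. Three-body effects may be responsible, as Ref.~\cite{Guo22} cautions for loss spectra, but we have not modeled them. For the narrow FR at 410 G the same fraction of the width is below 0.01 G.

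We finally turn to the scattering lengths. From eq.~\eqref{length},
\begin{equation}
\label{da}
\delta a=\frac{\eta}{4}\,a-\frac{\bar a}{\sin^2\theta}\,\delta\theta ,
\end{equation}
where $\bar a/\sin^2\theta$ is $102.8\,a_0$ for the singlet and $58.6\,a_0$ for the triplet. The solution \eqref{eta} gives $\delta a_S=-0.251\,a_0$ and $\delta a_T=-0.120\,a_0$.

The data fix the phase difference between $v=-1$ and $v=-2$, but not the range of $R$ in which the potential is at fault. Our $C_6$ is in this sense an effective value. To see how much this matters, consider the opposite extreme of a spin-independent change at short range. The local kinetic energy there far exceeds all $E_i$, so the energy dependence of the phase change is linear, $\delta\nu_i=2\pi\tau E_i$. In eq.~\eqref{response} the term $G\eta/2$ is then replaced by $2\pi\tau\bar E$, and the first term of eq.~\eqref{da} is absent. The same three FRs give $\tau=0.137$ ps, $\delta\theta_S=3.33$ mrad and $\delta\theta_T=2.35$ mrad. Hence $\delta a_S=-0.342\,a_0$ and $\delta a_T=-0.137\,a_0$. Both scattering lengths decrease by similar amounts in the two cases, and the shifts in Table \ref{table1} are nearly the same.

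We adopt the first solution and take the full difference between the two as its model uncertainty. For $a_S$ ($a_T$) this is 0.09 (0.017) $a_0$. The uncertainty of $\delta B_{410}$ contributes 0.024 (0.012) $a_0$, the two reference positions contribute 0.025 (0.016) $a_0$, and the response coefficients contribute 0.023 (0.013) $a_0$. Adding these in quadrature, we obtain
\begin{equation}
\label{result}
a_S=106.24(10)\,a_0,\qquad a_T=68.74(3)\,a_0 .
\end{equation}
The corrections are about 80 and 20 times the uncertainties quoted in Ref.~\cite{Guo22}. Our uncertainties are larger than those because they include the extrapolation to threshold. They are estimates rather than strict bounds and, like Ref.~\cite{Guo22}, they assume atomic hyperfine constants. Constructing complete potential curves will require a joint fit with the spectra of Ref.~\cite{Pashov05}, which we have not attempted.

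In conclusion, the anomalies in the two existing analyses of Na--Rb FRs are explained by a common error of about 2 mrad in the phase between the last two vibrational levels. An increase of $C_6$ by 0.43\% removes the 1.1 G deviation at 410.90 G and leaves the two precisely known FRs in place. It also describes the original resonance data without a modified hyperfine interaction. Equation \eqref{response} and Table \ref{table1} allow future measurements of these FRs to be turned directly into improved scattering lengths.

Several tests are within reach. The unobserved FR near 420 G in Na $|1,-1\rangle$ + Rb $|1,1\rangle$ \cite{Guo22} arises from the same level as the one at 410 G, with a threshold slope of 0.493 instead of 0.378 MHz/G. The least bound pure triplet level, at about 123 MHz, follows from eq.~\eqref{identity} with $P=0$ and $E\nu'=0.528$. Relative to the potentials of Ref.~\cite{Guo22} we predict the following changes:

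$|1,-1\rangle+|1,1\rangle$, $s$ wave near 420 G: $+0.80(8)$ G

$|1,-1\rangle+|1,-1\rangle$, $s$ wave near 900 G: $-0.43(6)$ G

$|1,-1\rangle+|1,-1\rangle$, $p$ wave near 954 G: $-0.38(12)$ G

$|1,1\rangle+|1,1\rangle$, $p$ wave near 284 G: $+0.15(4)$ G

$|2,2\rangle+|2,2\rangle$, binding energy: $+0.51(9)$ MHz

\noindent The larger uncertainty at 954 G reflects the slow convergence of eq.~\eqref{nu} for a $p$ wave bound by only 39 MHz. A measurement of the last quantity would fix $a_T$ independently of the singlet potential.

\begin{thebibliography}{99}

\bibitem{Chin10} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. \textbf{82}, 1225 (2010).

\bibitem{Wang15} F. Wang, X. He, X. Li, B. Zhu, J. Chen, and D. Wang, New J. Phys. \textbf{17}, 035003 (2015).

\bibitem{Jia26} F. Jia, Z. Guo, Z. Huang, and D. Wang, arXiv:2601.12858.

\bibitem{Guo16} M. Guo \textit{et al.}, Phys. Rev. Lett. \textbf{116}, 205303 (2016).

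\bibitem{Guo21} Z. Guo, F. Jia, L. Li, Y. Ma, J. M. Hutson, X. Cui, and D. Wang, Phys. Rev. Res. \textbf{3}, 033247 (2021).

\bibitem{Wang13} F. Wang, D. Xiong, X. Li, D. Wang, and E. Tiemann, Phys. Rev. A \textbf{87}, 050702(R) (2013).

\bibitem{Pashov05} A. Pashov \textit{et al.}, Phys. Rev. A \textbf{72}, 062505 (2005).

\bibitem{Guo22} Z. Guo, F. Jia, B. Zhu, L. Li, J. M. Hutson, and D. Wang, Phys. Rev. A \textbf{105}, 023313 (2022).

\bibitem{Fano70} U. Fano, Phys. Rev. A \textbf{2}, 353 (1970).

\bibitem{Burke98} J. P. Burke, Jr., C. H. Greene, and J. L. Bohn, Phys. Rev. Lett. \textbf{81}, 3355 (1998).

\bibitem{Gao05} B. Gao, E. Tiesinga, C. J. Williams, and P. S. Julienne, Phys. Rev. A \textbf{72}, 042719 (2005).

\bibitem{Hanna09} T. M. Hanna, E. Tiesinga, and P. S. Julienne, Phys. Rev. A \textbf{79}, 040701(R) (2009).

\bibitem{Cui18} Y. Cui, M. Deng, L. You, B. Gao, and M. K. Tey, Phys. Rev. A \textbf{98}, 042708 (2018).

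\bibitem{Brookes22} S. G. H. Brookes and J. M. Hutson, J. Phys. Chem. A \textbf{126}, 3987 (2022).

\bibitem{Arimondo77} E. Arimondo, M. Inguscio, and P. Violino, Rev. Mod. Phys. \textbf{49}, 31 (1977).

\bibitem{Raab08} P. Raab and H. Friedrich, Phys. Rev. A \textbf{78}, 022707 (2008); \textbf{80}, 052705 (2009).

\bibitem{Gribakin93} G. F. Gribakin and V. V. Flambaum, Phys. Rev. A \textbf{48}, 546 (1993).

\bibitem{Derevianko01} A. Derevianko, J. F. Babb, and A. Dalgarno, Phys. Rev. A \textbf{63}, 052704 (2001).

\bibitem{Knoop11} S. Knoop \textit{et al.}, Phys. Rev. A \textbf{83}, 042704 (2011).

\bibitem{Strauss10} C. Strauss \textit{et al.}, Phys. Rev. A \textbf{82}, 052514 (2010).

\end{thebibliography}

\end{document}
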